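\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand\cO{\mathcal{O}}
\newcommand\obs{\mathbb{O}}

\title{Well-partitioned chordal graphs:\\ linear-time recognition, Erd\H{o}s--P\'osa property, and vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that well-partitioned chordal graphs, a class between split graphs and chordal graphs, can be recognized in linear time. The algorithm returns either a partition tree for each component or a minimal forbidden induced subgraph. This answers a question of Ahn, Jaffke, Kwon, and Lima, who found these obstructions and gave a polynomial-time algorithm. We then extend both parts of their theorem to graphs outside the class. Every graph has $k+1$ vertex-disjoint obstructions or a set of $\cO(k\log k)$ vertices whose deletion leaves a well-partitioned chordal graph, and this bound is tight. Moreover, one can decide in time $2^{\cO(k)}n^{\cO(1)}$ whether $k$ deletions suffice. All three results rest on a new characterization of the class in terms of the edges that lie in more than one maximal clique.
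\end{abstract}

\section{Introduction}

Algorithms for a restricted graph class usually work on a decomposition of the input graph. Their usefulness therefore depends on how fast the decomposition can be found, and on what can be done when a few vertices prevent it from existing. For chordal graphs, both questions are well studied. A clique tree or a hole can be found in linear time~\cite{BP,TY}. A graph without $k+1$ disjoint holes becomes chordal after deleting $\cO(k^2\log k)$ vertices~\cite{KK}, and whether $k$ deletions suffice can be decided in time $2^{\cO(k\log k)}n^{\cO(1)}$~\cite{CM}.

In this work, we study these questions for \emph{well-partitioned chordal graphs}, introduced by Ahn, Jaffke, Kwon, and Lima~\cite{AJKL}. The vertex set of such a graph is partitioned into cliques that form the nodes of a \emph{partition tree}, and the edges between two neighboring cliques form a complete bipartite graph. The class contains all split graphs. It has since been studied in connection with kernels for disjoint paths~\cite{CGWZ}, cluster deletion~\cite{CCPP}, word-representability~\cite{DK}, and domination~\cite{RH}. The basic result about the class is the following; the family $\obs$ is described in Section~\ref{sec:prelim}.

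\begin{theorem}[Ahn, Jaffke, Kwon, and Lima~\cite{AJKL}]\label{thm:old}
The well-partitioned chordal graphs are exactly the graphs with no induced subgraph in $\obs$. In polynomial time, one can find in a given graph either such an induced subgraph or a partition tree of each component.
\end{theorem}

We call an induced subgraph isomorphic to a member of $\obs$ an \emph{obstruction}. The algorithm of Theorem~\ref{thm:old} inserts the vertices one by one, and may rebuild a long path of the partition tree at each insertion. Its authors asked whether the class can be recognized in linear time. To our knowledge, this has remained open. We answer the question, and keep both certificates.

\begin{theorem}\label{thm:linear}
Given a graph $G$ with $n$ vertices and $m$ edges, one can find in time $\cO(n+m)$ either an obstruction in $G$ or a partition tree of each component of $G$.
\end{theorem}

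Thus a partition tree need no longer be supplied with the input. For instance, the $2^{\cO(k\log k)}n$-time algorithm of~\cite{AJKL} for \textsc{Set-Restricted Disjoint Paths} with $k$ terminal pairs assumes such a tree. The problem can now be solved from the graph alone in time $2^{\cO(k\log k)}n+\cO(m)$.

A \emph{deletion set} of $G$ is a set $X\subseteq V(G)$ such that $G-X$ is well-partitioned chordal. Our second result is an Erd\H{o}s--P\'osa theorem. Its case $k=0$ is the difficult direction of the characterization in Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:ep}
There is a constant $c$ such that for every integer $k\ge0$, every graph has $k+1$ vertex-disjoint obstructions or a deletion set of size at most $ck\log(k+1)$. This is best possible up to the value of $c$. For chordal graphs, the bound can be replaced by $17k$.
\end{theorem}

Such a statement can fail for quite simple infinite families, such as the holes of length at least five~\cite{KK}. The closest positive results that we know are for holes~\cite{KK} and for the obstructions to interval graphs~\cite{ALMSZ}, both with the bound $\cO(k^2\log k)$.

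Our third result extends polynomial-time recognition to graphs that are $\cO(\log n)$ vertices away from the class.

\begin{theorem}\label{thm:fpt}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and an integer $k$, runs in time $2^{\cO(k)}n^{\cO(1)}$ and finds a deletion set of size at most $k$ if there is one.
\end{theorem}

For deletion to chordal graphs, the existence of a single-exponential algorithm is open~\cite{Gui}. Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c|c}
Graph class & Recognition & Erd\H{o}s--P\'osa bound & Vertex deletion\\ \hline
Chordal & $\cO(n+m)$~\cite{TY} & $\cO(k^2\log k)$~\cite{KK} & $2^{\cO(k\log k)}$~\cite{CM}\\ \hline
Well-partitioned, before & polynomial~\cite{AJKL} & -- & --\\ \hline
Well-partitioned, here & $\cO(n+m)$ & $\Theta(k\log k)$ & $2^{\cO(k)}$
\end{tabular}
\caption{The last column omits polynomial factors. A dash means that we know of no earlier result.}\label{tab}
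\end{table}

\medskip\noindent\textbf{Relation to earlier techniques.}
The conflicts of Section~\ref{sec:cores} play the role of the boundary-crossing paths of~\cite{AJKL}, but they are defined from the graph alone. The sums of Section~\ref{sec:ep} are a special case of split composition~\cite{Cun}, which was applied to this class by Dwary and Krishna~\cite{DK}. Exchanging parts of a graph that fall into finitely many types is the idea of protrusion replacement~\cite{Meta}. Destroying small obstructions and then passing to an incidence graph of cliques was used for block graphs in~\cite{AKLS}. In the proof of Theorem~\ref{thm:ep}, the induction follows the scheme of~\cite{KK}, and the choice of an obstruction that minimal solutions meet in few vertices is modeled on multicut in trees~\cite{GVY}. The last step of Theorem~\ref{thm:fpt} adapts degree-counting arguments for \textsc{Feedback Vertex Set}~\cite{BBG,Cao}.

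\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless called multigraphs, and are given by adjacency lists. We allow the graph with no vertices. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}.

Consider a partition of $V(G)$ into non-empty cliques, called \emph{bags}. Its \emph{quotient} is the graph on the bags in which two bags are adjacent if some edge joins them. The partition is \emph{good} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $xy$ and $x'y'$ are edges with $x,x'$ in one bag and $y,y'$ in another, then $xy'$ is an edge.
\item\label{G2} The quotient is a forest.
\end{enumerate}
A graph is \emph{well-partitioned chordal}, or \emph{well-partitioned} for short, if it has a good partition. The trees of the quotient are the \emph{partition trees} of its components. Well-partitioned graphs are chordal~\cite{AJKL}. The next facts follow directly from the definition.

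\begin{observation}\label{obs:basic}
In a good partition, every clique meets at most two bags. A good partition stays good when it is restricted to an induced subgraph, and when two bags that are complete to each other are merged.
\end{observation}

The \emph{diamond} is $K_4$ minus an edge. To \emph{glue a diamond} to an edge $e$ is to identify $e$ with an edge of a new diamond whose ends have degrees $2$ and $3$. A \emph{small wing} is a diamond with a vertex of degree $3$ as its \emph{terminal}. A \emph{large wing} is a $K_4$ with a diamond glued to one edge; its terminal is a vertex outside the diamond. A \emph{chain of $t\ge0$ triangles} has distinct vertices $x_0,y_1,x_1,\dots,y_t,x_t$ and the triangles $x_{i-1}y_ix_i$. The family $\obs$ consists of the holes and the following graphs.
\begin{itemize}
\item $O_1$ is the square of the six-vertex path, and $O_2$ is the five-vertex path plus a universal vertex.
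\item $O_3$ is a diamond with a pendant path of length two at a vertex of degree $3$, plus a universal vertex.
\item $O_4$ is $K_5$ with diamonds glued to two disjoint edges.
\item $W_{s,t}$, for $s\in\{1,2,3\}$ and $t\ge0$, arises from a chain of $t$ triangles by identifying $x_0$ and $x_t$ with the terminals of two wings, exactly $s-1$ of which are large.
\end{itemize}

A \emph{clique tree} is a tree on the maximal cliques of $G$ in which the cliques containing any given vertex form a subtree. We use the following known results.

\begin{theorem}[Tarjan and Yannakakis~\cite{TY}; see also~\cite{BP}]\label{thm:ty}
In time $\cO(n+m)$, one can find either a hole in $G$, or the maximal cliques of $G$ together with a clique tree. In the latter case, the sizes of the maximal cliques sum to $\cO(n+m)$.
\end{theorem}

\begin{theorem}[see Gavril~\cite{Gav}]\label{thm:gavril}
The intersection graph of a family of subtrees of a forest is chordal, and pairwise intersecting subtrees have a common node.
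\end{theorem}

\begin{theorem}[Diestel and Rempel~\cite{DR}]\label{thm:dr}
There is a constant $c_0$ such that for all $r\ge3$, every graph of minimum degree at least $3$ and girth at least $c_0\log r$ has a $K_r$ minor.
\end{theorem}

\section{Characterization by cores}\label{sec:cores}

An edge is \emph{rigid} if its ends have two non-adjacent common neighbors, which we call \emph{witnesses}. Equivalently, it lies in at least two maximal cliques. The \emph{cores} of $G$ are the vertex sets of the components of the spanning subgraph formed by the rigid edges. So the cores partition $V(G)$, and an edge between two cores lies in exactly one maximal clique. We call $G$ \emph{tame} if every core is a clique. An edge that is rigid in an induced subgraph is rigid in $G$, so induced subgraphs of tame graphs are tame.

\begin{lemma}\label{lem:rigid}
In a good partition, every core lies within a bag. In particular, well-partitioned graphs are tame.
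\end{lemma}
\begin{proof}
Let $uv$ be an edge between distinct bags $B\ni u$ and $B'\ni v$. By Observation~\ref{obs:basic}, all common neighbors of $u$ and $v$ lie in $B\cup B'$. Two of them in the same bag are adjacent. If $a\in B$ and $b\in B'$ are common neighbors, then \ref{G1} applied to $av$ and $ub$ gives the edge $ab$. Hence $uv$ is not rigid.
\end{proof}

For a tame graph $G$, the \emph{incidence graph} $I=I(G)$ has a \emph{core node} for each core and a \emph{clique node} for each maximal clique, and $ZK$ is an edge if the core $Z$ meets the maximal clique $K$. A set that is both a core and a maximal clique gives two nodes. A maximal clique is a core or contains an edge between two cores, so $I$ can be computed in polynomial time. For $X\subseteq V(G)$, let $I_X$ be the spanning subgraph of $I$ with the edges $ZK$ such that $Z\cap K\not\subseteq X$.

\begin{lemma}\label{lem:forest}
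Let $G$ be tame and $X\subseteq V(G)$. Then $G-X$ is chordal if and only if $I_X$ is a forest.
\end{lemma}
\begin{proof}
A hole of $G-X$ is not a clique, so one of its edges joins distinct cores $Z$ and $Z'$. The maximal clique $K$ containing this edge contains no further vertex of the hole. The rest of the hole therefore gives a walk from $Z'$ to $Z$ in $I_X-K$, and $I_X$ has a cycle.

Conversely, suppose that $G-X$ is chordal and that $Z_1K_1\dots Z_rK_rZ_1$ is a shortest cycle of $I_X$, with indices modulo $r\ge2$. Choose $v_i\in(Z_i\cap K_{i-1})\setminus X$ and $u_i\in(Z_i\cap K_i)\setminus X$, with $u_i=v_i$ whenever this is possible. The only maximal clique containing the edge $u_1v_2$ is $K_1$. At least three vertices were chosen, since otherwise $r=2$ and this edge also lies in $K_2$. Thus $v_1u_1\dots v_ru_r$, with repetitions suppressed, is a cycle of $G-X$.

A shortest cycle through $u_1v_2$ on the chosen vertices has no chord, so it is a triangle. Its third vertex $w$ lies in $K_1$. Our cycle of $I_X$ has no chord either, so $w\in Z_1\cup Z_2$. Hence $w=v_1\ne u_1$ or $w=u_2\ne v_2$. But then we could have chosen $u_1=v_1=w$ or $u_2=v_2=w$, respectively, a contradiction.
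\end{proof}

Let $ZK$ be a bridge of $I$. Its \emph{$Z$-side} is the union of the cores in the component of $I-ZK$ that contains $Z$, and its \emph{$K$-side} is defined likewise. Every edge of $G$ between two cores corresponds to a path of length two in $I$, which gives the following.

\begin{observation}\label{obs:side}
The $Z$-side of a bridge $ZK$ meets $K$ in $Z\cap K$, and the $K$-side meets $K$ in $K\setminus Z$. The edges of $G$ leaving either side are exactly the edges between $Z\cap K$ and $K\setminus Z$.
\end{observation}

\begin{definition}[Conflict]
Let $G$ be tame and chordal, so that $I$ is a forest. A \emph{hub} is a maximal clique that meets at least three cores. A \emph{conflict} is a path $Z_0K_1Z_1\dots K_rZ_r$ of $I$ with $r\ge1$ such that every $K_i$ is a hub, $Z_0\not\subseteq K_1$, $Z_r\not\subseteq K_r$, and $Z_i\subseteq K_i\cap K_{i+1}$ for $0<i<r$.
\end{definition}

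For a conflict, we write $S_i=K_i\setminus(Z_{i-1}\cup Z_i)$, which is non-empty. For $0\le i<r$, we let $D_i$ be the $Z_i$-side of $Z_iK_{i+1}$. For $0<i\le r$, we let $D'_i$ be the $Z_i$-side of $Z_iK_i$.

Since $Z_0$ is a core, there is a rigid edge $x_0u$ with $x_0\in Z_0\cap K_1$ and $u\in Z_0\setminus K_1$. Name two witnesses $a,b$ so that $a\notin K_1$. By Observation~\ref{obs:side}, all neighbors of $u$ lie in $D_0$. So the diamond on $L=\{x_0,u,a,b\}$ satisfies
\begin{equation}\label{eq:L}
L\subseteq D_0\qquad\text{and}\qquad L\cap K_1\in\bigl\{\{x_0\},\{x_0,b\}\bigr\}.
\end{equation}

\begin{lemma}\label{lem:force}
Consider a conflict as above, let $1\le q\le r$, and let $W\subseteq V(G)$ contain $D_0\cup K_1\cup\dots\cup K_q$. In every good partition of $G[W]$, each set $K_i\setminus Z_{i-1}$ with $1\le i\le q$ lies within a bag.
\end{lemma}
\begin{proof}
We use induction on $i$. Some bag meets both $K_i$ and $D_{i-1}\setminus K_i$. For $i=1$, take the bag containing the edge $x_0u$, which is rigid in $G[W]$. For $i>1$, take the bag containing $K_{i-1}\setminus Z_{i-2}=S_{i-1}\cup Z_{i-1}$. By Observation~\ref{obs:side}, this bag is contained in $D_{i-1}$, so it misses $K_i\setminus Z_{i-1}$. The assertion follows because $K_i$ meets at most two bags.
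\end{proof}

\begin{theorem}\label{thm:char}
A graph is well-partitioned if and only if it is chordal, is tame, and has no conflict.
\end{theorem}
\begin{proof}
Let $G$ have a good partition. Then $G$ is chordal and tame. If there is a conflict, then by Lemmas~\ref{lem:force} and~\ref{lem:rigid}, one bag contains $S_r\cup Z_r$. This is impossible, since by Observation~\ref{obs:side} a vertex of $Z_r\setminus K_r$ has no neighbor in $S_r$.

Now let $G$ be chordal and tame, with no conflict. Let $F$ be the subforest of $I$ on the cores and the hubs, with the edges $ZK$ such that $Z\subseteq K$. An \emph{overhang} is an edge $ZK$ of $I$ such that $K$ is a hub and $Z\not\subseteq K$; we assign it to the component of $F$ containing $K$. Two overhangs of the same component, together with the path of $F$ between their hubs, form a conflict. So each component has at most one overhang.

Root each component of $F$ at the hub of its overhang if it has one, and at a core otherwise. For a hub $K$, let $p(K)$ be its parent, or the core of its overhang if $K$ is a root. Then $K\setminus p(K)$ is the union of the children of $K$. We take as bags
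\begin{equation}\label{eq:bags}
\text{the sets $K\setminus p(K)$ for all hubs $K$, and the cores that are roots.}
\end{equation}
Each core is a root or has exactly one parent. So this is a partition of $V(G)$ into cliques that are unions of cores. Every maximal clique meets at most two bags: for hubs this holds by construction, and the others meet at most two cores.

Suppose that edges $xy$ and $x'y'$ violate \ref{G1}. Then $x\ne x'$ and $y\ne y'$, and the cycle $xyy'x'$ must have the chord $x'y$. This chord is rigid, with witnesses $x$ and $y'$, but joins two different cores, a contradiction.

For \ref{G2}, associate with each bag $B$ the nodes of $I$ that meet $B$. They form a subtree, since a maximal clique containing $B$ is adjacent to all cores in $B$. The quotient is the intersection graph of these subtrees, and no node lies in three of them. By Theorem~\ref{thm:gavril}, the quotient is chordal and has no triangle, so it is a forest.
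\end{proof}

\section{A linear-time certifying algorithm}\label{sec:linear}

In this section, we prove Theorem~\ref{thm:linear}. We first turn the two new conditions of Theorem~\ref{thm:char} into obstructions. Note that in time $\cO(n+m)$ one can test whether a set is a clique and find two non-adjacent members if it is not: mark the set, and count the marked neighbors of each member. In particular, witnesses for a given rigid edge can be found in linear time.

\begin{lemma}\label{lem:small}
Given a graph $G$ and a path of rigid edges whose vertex set is not a clique, one can find an obstruction with at most eight vertices in time $\cO(n+m)$.
\end{lemma}
\begin{proof}
Let the path be $v_0\dots v_p$. By counting the earlier neighbors of each vertex, find the least $j$ such that $v_j$ has a non-neighbor $v_i$ with $i<j$, and then the largest such $i$. Then $j\ge i+2$, and $v_i,v_j$ is the only non-adjacent pair among $v_i,\dots,v_j$.

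Let $W$ consist of $v_i,v_{i+1},v_{j-1},v_j$ and two witnesses for each of $v_iv_{i+1}$ and $v_{j-1}v_j$. These two edges are rigid in $G[W]$. If $v_{i+1}\ne v_{j-1}$, then $v_{i+1}v_{j-1}$ is also rigid in $G[W]$, with witnesses $v_i$ and $v_j$. So $v_i$ and $v_j$ lie in one core of $G[W]$, and $G[W]$ is not well-partitioned. By Theorem~\ref{thm:old} it contains an obstruction, which we find by exhaustive search since $|W|\le8$.
\end{proof}

This application to graphs on at most eight vertices is our only use of the difficult direction of Theorem~\ref{thm:old}.

\begin{lemma}\label{lem:long}
Let $Z_0K_1\dots K_rZ_r$ be a conflict in a tame chordal graph $G$. Let $L$ be as in~\eqref{eq:L}, and choose $L'=\{x_r,u',a',b'\}\subseteq D'_r$ symmetrically. Choose $x_i\in Z_i$ for $0<i<r$ and $y_i\in S_i$ for $1\le i\le r$. Then $L\cup\{y_1,x_1,\dots,x_{r-1},y_r\}\cup L'$ induces an obstruction.
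\end{lemma}
\begin{proof}
The sets $L,\{y_1\},\{x_1\},\dots,\{y_r\},L'$ belong to pairwise different components of the forest $I-\{K_1,\dots,K_r\}$. So every edge between two of them lies in some $K_i$. The chosen vertices in $K_i$ are $x_{i-1},y_i,x_i$, possibly $b$ if $i=1$, and possibly $b'$ if $i=r$.

Let $\beta$ be the number of true statements among $b\in K_1$ and $b'\in K_r$. If $r=1$ and $\beta=2$, then we have a $K_5$ with diamonds glued to $x_0b$ and $x_1b'$, which is $O_4$. In all other cases, $L$ is a small wing with terminal $x_0$ if $b\notin K_1$, and $L\cup\{y_1,x_1\}$ is a large wing with terminal $x_1$ if $b\in K_1$. The same holds at the other end, so we obtain $W_{\beta+1,r-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The algorithm has four steps, each taking time $\cO(n+m)$.
\begin{description}
\item[Step 1.] Apply Theorem~\ref{thm:ty}. If it gives a hole, output the hole. Otherwise, root the clique tree.

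\item[Step 2.] Compute $K\cap K'$ for every edge $KK'$ of the clique tree, by marking each clique once and scanning its children. Let $R$ be the graph on $V(G)$ formed by a spanning star of each non-empty intersection. The work is proportional to the total size of the maximal cliques. Every edge of $R$ is rigid. Conversely, a rigid edge lies in two maximal cliques, hence in two adjacent ones, so its ends are connected in $R$. Thus the components of $R$ give the cores.

\item[Step 3.] Count the neighbors of each vertex in its own core. If some core is not a clique, find a path of $R$ between two non-adjacent vertices and output the obstruction of Lemma~\ref{lem:small}.

\item[Step 4.] Scan each maximal clique $K$ to list the cores $Z$ that it meets and the numbers $|Z\cap K|$. This gives $I$, the hubs, and the forest $F$ and the overhangs from the proof of Theorem~\ref{thm:char}. If some component of $F$ has two overhangs, a search in $F$ gives a conflict. Output the obstruction of Lemma~\ref{lem:long}, taking the edges $x_0u$ and $x_ru'$ from $R$. Otherwise, output the partition~\eqref{eq:bags}. Its quotient is obtained by scanning the adjacency lists bag by bag.
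\end{description}
The last output is a good partition by the proof of Theorem~\ref{thm:char}.
\end{proof}

\section{Packing and covering obstructions}\label{sec:ep}

We derive Theorem~\ref{thm:ep} from two lemmas. Throughout, \emph{minimal} refers to inclusion.

\begin{lemma}\label{lem:epchordal}
Every chordal graph that is not well-partitioned has an obstruction $H$ such that every minimal deletion set contains at most $17$ vertices of $H$.
\end{lemma}

\begin{lemma}\label{lem:epholes}
Let $G$ be a tame graph that has a hole, but no $k+1$ disjoint holes. Then $G$ has a hole $H$ such that every minimal set $Y$ with $G-Y$ chordal contains $\cO(\log(k+1))$ vertices of $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
Let $G$ have no $k+1$ disjoint obstructions. For chordal $G$, we use induction on $k$. If $G$ is not well-partitioned, take $H$ from Lemma~\ref{lem:epchordal}. Then $k\ge1$, and $G-V(H)$ has a deletion set $X$ of size at most $17(k-1)$. A minimal deletion set of $G$ contained in $X\cup V(H)$ has size at most $17k$.

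For general $G$, first delete a maximal family of disjoint obstructions with at most eight vertices each. This removes at most $8k$ vertices, and the rest is tame by Lemma~\ref{lem:small}. The same induction, now with Lemma~\ref{lem:epholes}, makes the rest chordal with $\cO(k\log(k+1))$ deletions. At most $17k$ further deletions make it well-partitioned.

For the lower bound, Erd\H{o}s and P\'osa~\cite{EP} showed that there are graphs without $k+1$ disjoint cycles in which $\Omega(k\log k)$ vertices are needed to meet all cycles. Subdividing every edge preserves both properties and destroys all triangles. The obstructions are then exactly the induced cycles.
\end{proof}

\subsection{Levels}

A \emph{piece} is a pair $P=(H,A)$ of a graph and a possibly empty clique $A$, its \emph{root}. We write $P-X=(H-X,A\setminus X)$. The \emph{sum} $P\oplus P'$ is the graph obtained from the disjoint union of two pieces by making their roots complete to each other, and we call $P$ a \emph{summand} of this graph. If both pieces have good partitions in which the root is empty or lies within a bag, then the union of these partitions is a good partition of the sum. We call this \emph{combining} the partitions.

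The effect of a summand turns out to depend on a single number. The \emph{level} $\ell(P)$ is the number of the first true statement below, and is $5$ if none is true.
\begin{enumerate}[label=(\arabic*),start=0]
\item $H$ is well-partitioned and $A=\emptyset$.
\item $H$ has a good partition in which $A$ is a bag.
\item $H$ has a good partition in which $A$ lies within a bag.
\item Adding to $H$ a new vertex with neighborhood $A$ gives a well-partitioned graph.
\item $H$ is well-partitioned.
\end{enumerate}
For $A\neq\emptyset$, each of (1), (2), (3) implies the next statement.

\begin{lemma}\label{lem:sum}
The graph $P\oplus P'$ is well-partitioned if and only if $\ell(P)+\ell(P')\le4$. In particular, a well-partitioned graph remains so when a summand is exchanged for a piece of the same or a lower level.
\end{lemma}
\begin{proof}
Let $P=(H,A)$ and $P'=(H',A')$. Both conditions imply that $H$ and $H'$ are well-partitioned, so we assume this. If a root is empty, both conditions hold. So let both roots be non-empty.

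Suppose that $\ell(P)+\ell(P')\le 4$. If both levels are at most $2$, we combine partitions. Otherwise, say, $\ell(P)=1$ and $\ell(P')=3$. Take a good partition of $H'$ plus a new vertex $v$ with neighborhood $A'$, and replace $v$ in its bag by the vertices of $A$. These are true twins in the resulting graph, so the partition stays good. Then add the other bags of a good partition of $H$ in which $A$ is a bag. Condition \ref{G1} is preserved, and the quotient consists of two forests sharing one node.

Conversely, take a good partition of the sum. Restricting it shows that both levels are at most $3$. If each root lies within a bag, both levels are at most $2$. Otherwise, say, $A'$ meets two bags. These two bags cover the clique $A\cup A'$, and they contain no vertex of $H-A$, since such a vertex has no neighbor in $A'$. So in the restriction to $H$, the set $A$ is a bag or the union of two bags, which can be merged. Hence $\ell(P)=1$.
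\end{proof}

\subsection{Obstructions in chordal graphs}

\begin{proof}[Proof of Lemma~\ref{lem:epchordal}]
Let $G$ be the graph. By Lemma~\ref{lem:small}, we may assume that $G$ is tame. Choose a summand $(G[D],A)$ of $G$ with $D$ minimal such that $G[D]$ is not well-partitioned; note that $(G,\emptyset)$ is a summand. By Theorem~\ref{thm:char}, the graph $G[D]$ has a conflict $Z_0K_1\dots K_rZ_r$. The sets $S_i,D_i,D'_i$ below are taken in $G[D]$. Let $H$ be the obstruction of Lemma~\ref{lem:long}, and let $Y$ be a minimal deletion set of $G$.

\begin{claim}
If $1\le q<r$ and $D_q\cap A=\emptyset$, then $|Y\cap V(H)\cap D_q|\le6$.
\end{claim}
\begin{claimproof}
Let $P_i=(G[D_i],Z_i\cap K_{i+1})$ for $0\le i\le q$. No vertex of $D_q$ has a neighbor outside $D$, so by Observation~\ref{obs:side}, $P_q$ is a summand of $G$. By the choice of $D$, the graph $G[D_q]$ is well-partitioned. We will find a set $Y'\subseteq Y\cap D_q$ with
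\[
|Y'\cap V(H)|\le6\qquad\text{and}\qquad \ell(P_q-Y')\le\ell(P_q-Y).
\]
Then $(Y\setminus D_q)\cup Y'$ is a deletion set by Lemma~\ref{lem:sum}, and minimality gives $Y\cap D_q=Y'$.

For $1\le i\le q$, the graph $G[D_i]$ consists of three disjoint pieces whose roots are pairwise complete, with no other edges between the pieces. The first is $P_{i-1}$. The second, $\Sigma_i$, has root $S_i$ and is formed by the $Z$-sides of the edges $ZK_i$ with $Z\ne Z_{i-1},Z_i$. The third, $U_i$, has root $Z_i$ and contains the remaining vertices. By Lemma~\ref{lem:force}, a good partition of $G[D_q]$ has a bag containing $S_i\cup Z_i$. Being a clique, this bag contains no other vertex of $\Sigma_i$ or $U_i$. Restricting the partition, we obtain
\begin{equation}\label{eq:levels}
\ell(P_i)\le2\quad\text{and}\quad\ell(\Sigma_i)=\ell(U_i)=1\qquad(1\le i\le q).
\end{equation}

If $\ell(P_q-Y)\ge2$, take $Y'=\emptyset$. If $\ell(P_q-Y)=0$, take $Y'=Z_q$. It remains to treat $\ell(P_q-Y)=1$.

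Suppose that $1\le i<q$, $Y'\subseteq D_i$, and $\ell(P_i-Y')\le1$. Take good partitions of $P_i-Y'$, $\Sigma_{i+1}$, and $U_{i+1}$ in which the non-empty roots are bags. Combine the first two, merge their roots, and combine the result with the third. This shows $\ell(P_{i+1}-Y')\le1$. Repeating the argument, we see that it suffices to find some $1\le i\le q$ and $Y'\subseteq Y\cap D_i$ with $\ell(P_i-Y')\le1$ and $|Y'\cap V(H)|\le6$.

Let $i\ge1$ be least with $\ell(P_i-Y)\le1$. If $i=1$, take $Y'=Y\cap D_1$, as $H$ has six vertices in $D_1$. So let $i\ge2$. If $Z_i\subseteq Y$, take $Y'=Z_i$. If $S_i\subseteq Y$, take $Y'=S_i$. Indeed, $G[D_i]-S_i$ is the disjoint union of $P_{i-1}\oplus U_i$ and $\Sigma_i-S_i$, so by~\eqref{eq:levels} it has a good partition with bag $Z_i$. In both cases, $Y'$ contains one vertex of $H$.

Otherwise, $Z_i\setminus Y$ is a bag in a good partition of $G[D_i]-Y$, and $S_i\setminus Y\ne\emptyset$. The clique $K_i\setminus Y$ meets at most two bags, so $(Z_{i-1}\cup S_i)\setminus Y$ lies within one bag. As this bag contains a vertex of $S_i$, it meets $D_{i-1}$ exactly in $Z_{i-1}\setminus Y$. Hence $\ell(P_{i-1}-Y)\le1$, contrary to the choice of $i$.
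\end{claimproof}

Let $q$ be the largest index in $\{1,\dots,r-1\}$ with $D_q\cap A=\emptyset$, or $0$ if there is none. Let $q'$ be the least index in $\{1,\dots,r-1\}$ with $D'_{q'}\cap A=\emptyset$, or $r$ if there is none. By the claim, its mirror image, and $|L|=|L'|=4$, each of $D_q$ and $D'_{q'}$ contains at most six vertices of $Y\cap V(H)$.

If $q'\ge q+4$, then the clique $A$ meets both $D_{q+1}$ and $D'_{q+3}$. This is impossible, since these sets are disjoint and no edge joins them. So $q'\le q+3$, and the vertices of $H$ outside $D_q\cup D'_{q'}$ are among $y_{q+1},x_{q+1},y_{q+2},x_{q+2},y_{q+3}$. Therefore $|Y\cap V(H)|\le6+6+5$.
\end{proof}

\subsection{Holes in tame graphs}\label{sec:threads}

Let $G$ be tame and not chordal, so that $I$ has a cycle. Let $J$ be obtained from $I$ by repeatedly deleting nodes of degree at most one. Thus $I$ consists of $J$, pendant trees attached to $J$, and components that are trees. The \emph{branch nodes} are the nodes of degree at least three in $J$, together with one node from each component of $J$ that is a cycle. They divide $J$ into \emph{threads}: paths or cycles whose ends are branch nodes and whose internal nodes are not. Let $M$ be the multigraph on the branch nodes that has the threads as edges. Each component of $M$ is a single loop or has minimum degree at least three.

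\begin{proof}[Proof of Lemma~\ref{lem:epholes}]
Given a cycle of $I$, choose a vertex of $Z\cap K$ for each of its edges $ZK$. By Lemma~\ref{lem:forest}, with $X$ the set of all other vertices, there is a hole on some of the chosen vertices. It lies in the cores of the cycle and has at most two vertices in each. In particular, disjoint cycles of $M$ give disjoint holes, so $M$ has no $K_{3k+3}$ minor. Now $M$ has a cycle of length $g=\cO(\log(k+1))$. This is clear if $M$ has a loop or parallel edges, and follows from Theorem~\ref{thm:dr} otherwise. Let $H$ be a hole obtained from the corresponding cycle of $I$.

Let $Y$ be minimal with $G-Y$ chordal. Suppose that $y\in Y\cap Z$, where the core $Z$ is an internal node of a thread $\theta$. Then $I_{Y\setminus\{y\}}$ has a cycle, while $I_Y$ has none, and these graphs differ only in edges at $Z$. So the cycle passes through $Z$, and hence contains all of $\theta$. It follows that some edge of $\theta$ is missing from $I_Y$, and that all such edges are incident with $Z$. This determines $Z$, so $Y$ meets at most one internal core of each thread. Counting also the $g$ branch nodes of our cycle, we get $|Y\cap V(H)|\le4g$.
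\end{proof}

\section{Algorithmic application: vertex deletion}\label{sec:fpt}

In this section, we prove Theorem~\ref{thm:fpt}. Subsection~\ref{sec:dp} treats tame chordal graphs by dynamic programming over levels. Subsection~\ref{sec:general} applies this to the threads of a general tame graph.

\subsection{Tame chordal graphs}\label{sec:dp}

We first fix a piece $\Gamma_j$ of level $j$ with at most eight vertices, for each $0\le j\le4$. The piece $\Gamma_0$ has no vertices, and $\Gamma_1$ is a single root vertex. The piece $\Gamma_2$ is a diamond rooted at a vertex of degree $3$; it has level $2$ by Lemma~\ref{lem:rigid}. The pieces $\Gamma_3$ and $\Gamma_4$ are $\Gamma_2\oplus\Gamma_1$ and $\Gamma_2\oplus\Gamma_2$, each rooted at the two ends of the edge between the summands. By Lemma~\ref{lem:rigid}, the root of $\Gamma_3$ never lies within a bag. As $\Gamma_3\oplus\Gamma_1\cong\Gamma_2\oplus(K_2,V(K_2))$ is well-partitioned, $\ell(\Gamma_3)=3$. Finally, by Lemma~\ref{lem:sum}, $\Gamma_2\oplus\Gamma_2$ is well-partitioned and $\Gamma_4\oplus\Gamma_1\cong\Gamma_2\oplus\Gamma_3$ is not, so $\ell(\Gamma_4)=4$.

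For a piece $P$ and $0\le j\le4$, let $\mu_j(P)$ be the least size of a set $X$ with $\ell(P-X)\le j$.

\begin{lemma}\label{lem:dp}
Let $P$ be an $n$-vertex piece such that $P\oplus\Gamma_1$ is tame and chordal. Given $j$ and $k$, one can in time $2^{\cO(k)}n^{\cO(1)}$ find a set attaining $\mu_j(P)$ or conclude that $\mu_j(P)>k$.
\end{lemma}
\begin{proof}
Let $P=(H,A)$, and let $v$ be the vertex of $\Gamma_1$. The only maximal clique containing $v$ is $K^*=A\cup\{v\}$. So $\{v\}$ is a core, and is a leaf of the forest $I(P\oplus\Gamma_1)$. Delete this leaf, root its tree at $K^*$, and root every other tree at a clique node.

For a node $t$, let $V_t$ be the union of the cores in its subtree. Let $P_t=(H[V_t],V_t\cap K)$, where $K$ is $t$ if $t$ is a clique node and is the parent of $t$ otherwise. The other trees correspond to other components, so $\mu_j(P)$ is $\mu_j(P_{K^*})$ plus the sum of $\mu_4(P_t)$ over the other roots $t$. We compute all values $\mu_j(P_t)$ that are at most $k$, with sets attaining them, from the leaves upwards.

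Fix $t$ and $j$. The \emph{parts} of $P_t$ are the pieces $P_{t'}$ for the children $t'$ of $t$ and, if $t$ is a core, its vertices, each viewed as a copy of $\Gamma_1$. Let $G^*=P_t\oplus\Gamma_{4-j}$. By Lemma~\ref{lem:sum}, a set $X\subseteq V_t$ satisfies $\ell(P_t-X)\le j$ exactly if $G^*-X$ is well-partitioned. Observation~\ref{obs:side} describes the edges of $G^*$ between different pieces. If $t$ is a clique node, then the roots of the parts and of $\Gamma_{4-j}$ together form a clique. If $t$ is a core, then it is a clique, and the root of each $P_{t'}$ and of $\Gamma_{4-j}$ is complete to a subset of it. There are no other such edges.

Let $\alpha$ assign to each part $Q$ a value $\alpha_Q\in\{0,\dots,4\}$, which is at most $1$ for the vertices of a core $t$. Let $G^*_\alpha$ arise from $G^*$ by replacing each part $Q$ by $\Gamma_{\alpha_Q}$, keeping the same pairs of roots complete. Call $\alpha$ \emph{feasible} if $G^*_\alpha$ is well-partitioned. Each $P_{t'}$ is a summand, and stays one when other parts are replaced, while each vertex of a core $t$ is simply kept or deleted. So by Lemma~\ref{lem:sum} and Observation~\ref{obs:basic}, lowering values preserves feasibility, and
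\[
\mu_j(P_t)=\min\Bigl\{\sum\nolimits_Q\mu_{\alpha_Q}(Q) : \alpha\text{ is feasible}\Bigr\}.
\]
We call the sum the \emph{cost} of $\alpha$.

The graph $G^*_\alpha$ has a clique whose deletion leaves components with at most eight vertices. So its induced paths have at most $2+3\cdot8$ vertices. Only finitely many members of $\obs$ have this property. Hence all obstructions in $G^*_\alpha$ have at most $c_1$ vertices, for an absolute constant $c_1$.

Call a value $i$ \emph{useful} for $Q$ if $\mu_i(Q)\le k$, and $i=0$ or $\mu_i(Q)<\mu_{i-1}(Q)$. If $\mu_j(P_t)\le k$, then some optimal assignment $\alpha^*$ has only useful values. Start with the largest useful value for every part; if some part has none, then $\mu_j(P_t)>k$. If the current $\alpha$ is not feasible, find an obstruction in $G^*_\alpha$. For each part that the obstruction meets and that has a smaller useful value, branch by lowering this part to its next useful value. Discard assignments of cost above $k$, and return the cheapest feasible assignment found.

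If $\alpha\ge\alpha^*$ coordinatewise and $\alpha$ is not feasible, then $\alpha^*$ is smaller on some part that the obstruction meets. So some branch maintains $\alpha\ge\alpha^*$ and ends with an optimal assignment. Each branching step increases the cost, so the search tree has $\cO(c_1^{k+1})$ nodes.
\end{proof}

\subsection{General graphs}\label{sec:general}

We use the threads and the multigraph $M$ of Subsection~\ref{sec:threads}.

\begin{lemma}\label{lem:candidates}
Let $G$ be tame and not chordal. In time $2^{\cO(k)}n^{\cO(1)}$, one can compute for each thread $\theta$ a non-empty set $C_\theta$ of at most $29$ vertices such that the following holds. If $G$ has a deletion set of size at most $k$, then one such set meets $C_\theta$ for at least a third of the threads.
\end{lemma}
\begin{proof}
For an edge $e=ZK$ of $I$, let $Q_e=Z\cap K$. Fix a thread $\theta$, and shorten it by one edge at each end that is a clique node. What remains is $Z_0K_1Z_1\dots K_sZ_s$, where possibly $s=0$ or $Z_0=Z_s$. The edges of $\theta$ at $Z_1,\dots,Z_{s-1}$ are its \emph{middle edges}. There are between one and four other edges $e$ on $\theta$, and for each we put one vertex of $Q_e$ into $C_\theta$.

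Suppose that there are middle edges, so $s\ge2$. Let $T_\theta$ be the subtree of $I$ consisting of the path $K_1Z_1\dots K_s$ and its pendant trees, and let $V_\theta$ be the union of its cores. The sets $V_\theta$ are pairwise disjoint. The only edges of $I$ leaving $T_\theta$ are $Z_0K_1$ and $Z_sK_s$. In particular, all edges at the cores of $T_\theta$ lie in $T_\theta$, and $G[V_\theta]$ is chordal by Lemma~\ref{lem:forest}.

For a middle edge $e$, let $V_e^1$ and $V_e^2$ be the unions of the cores in the components of $T_\theta-e$ that contain $K_1$ and $K_s$, respectively. Define
\[
P_e^1=(G[V_e^1],K_1\cap V_e^1)-Q_e,\qquad P_e^2=(G[V_e^2],K_s\cap V_e^2)-Q_e .
\]
An edge of $G$ whose path of length two in $I$ uses $e$ has an end in $Q_e$. This gives the following.
\begin{itemize}
\item[$(*)$] The graph $G-Q_e$ arises from the disjoint union of $G-V_\theta$, $P_e^1$, and $P_e^2$ by making the root of $P^1_e$ complete to $Z_0\cap K_1$, and the root of $P^2_e$ complete to $Z_s\cap K_s$.
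\end{itemize}
Note that only the two pieces in $(*)$ depend on $e$. For $h\in\{1,2\}$, the graph $P_e^h\oplus\Gamma_1$ is isomorphic to an induced subgraph of $G$, so it is tame. It is chordal, as it arises from a chordal graph by adding a vertex whose neighborhood is a clique. Thus Lemma~\ref{lem:dp} applies to $P_e^h$.

For $j_1,j_2\in\{0,\dots,4\}$, say that $Y\subseteq V_\theta$ has \emph{type} $(j_1,j_2)$ if there is a middle edge $e$ with $Q_e\subseteq Y$ and $\ell(P_e^h-Y)\le j_h$ for $h=1,2$. For fixed $e$, the least size of such a set is $|Q_e|+\mu_{j_1}(P_e^1)+\mu_{j_2}(P_e^2)$. Trying all $e$, we compute a smallest set $Y_\theta(j_1,j_2)$ of each type, provided that its size is at most $k$. These sets are non-empty, and we put one vertex of each into $C_\theta$. Then $|C_\theta|\le4+25$.

Let $X$ be a deletion set of size at most $k$. We process the threads one at a time. If $Q_e\subseteq X$ for a middle edge $e$ of $\theta$, let $j_h=\ell(P_e^h-X)\le 4$. Then $X\cap V_\theta$ has type $(j_1,j_2)$, and we replace it by $Y_\theta(j_1,j_2)$. This does not increase $|X|$. By $(*)$, it exchanges two summands of $G-X$ for pieces of the same or lower levels. So $X$ remains a deletion set by Lemma~\ref{lem:sum}.

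Say that the final set $X$ \emph{cuts} $\theta$ if $Q_e\subseteq X$ for some edge $e$ of $\theta$. In this case $X$ meets $C_\theta$. This is immediate if $e$ is not a middle edge. If it is, then $X\cap V_\theta$ is one of the computed sets, because $X\cap V_\theta$ changes only when $\theta$ is processed. By Lemma~\ref{lem:forest}, the threads that are not cut form a forest in $M$. A forest contains no loop. In a component with $p$ nodes and minimum degree at least three, it contains fewer than $p$ of the at least $3p/2$ edges. So at least a third of the threads are cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We give a recursive algorithm, which rejects if $k<0$. If $G$ is not tame, it finds an obstruction with at most eight vertices by Lemma~\ref{lem:small}, and branches on which of them to delete. If $G$ is tame and chordal, it applies Lemma~\ref{lem:dp} to $(G,\emptyset)$ with $j=4$.

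Otherwise, it applies Lemma~\ref{lem:candidates}. Let $w(v)$ be the number of threads $\theta$ with $v\in C_\theta$. Order the vertices as $v_1,\dots,v_n$ so that the weights $w_t=w(v_t)$ are non-increasing, and put $w_{n+1}=0$. For each $1\le i\le k$ and each set $B$ of $i$ vertices among the first $\min\{87i,n\}$, the algorithm recurses on $(G-B,k-i)$.

To see that this is correct, suppose that there is a deletion set of size at most $k$, and let $X$ be the one from Lemma~\ref{lem:candidates}. If there are $N$ threads, then $w(X)\ge N/3$ and $0<w(V(G))\le29N$. Hence
\[
0\le w(X)-\frac{w(V(G))}{87}=\sum_{t=1}^n(w_t-w_{t+1})\Bigl(|X\cap\{v_1,\dots,v_t\}|-\frac{t}{87}\Bigr).
\]
The coefficients $w_t-w_{t+1}$ are non-negative and not all zero. So for some $t$, the set $X\cap\{v_1,\dots,v_t\}$ has size at least $t/87$, and it is one of the sets $B$ that we try.

We have $\binom{87i}{i}\le(87\mathrm{e})^i\le237^i$ and $\sum_{i=1}^k237^i\,474^{k-i}<474^k$. By induction, the recursion tree has at most $474^k$ leaves, not counting calls with $k<0$. Its depth is at most $k+1$, and each call takes time $2^{\cO(k)}n^{\cO(1)}$.
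\end{proof}

\section{Conclusions}

We described well-partitioned chordal graphs through the incidences between their cores and maximal cliques. This gave a linear-time certifying recognition algorithm, a tight Erd\H{o}s--P\'osa theorem for the obstructions, and a single-exponential algorithm for vertex deletion. We made no attempt to optimize the constants.

It is natural to ask whether vertex deletion can be solved in time $2^{\cO(k)}(n+m)$. One difficulty is that our linear-time computation of the cores needs a clique tree. We also do not know whether the problem has a polynomial kernel. Finally, Ahn et al.~\cite{AJKL} asked for a concise characterization of the class by vertex orderings, as a possible route to linear-time recognition. Our algorithm does not use one, and we leave that question open.

\end{document}
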